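\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{Graph Threading with Near-Minimum Friction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}
\usepackage{algorithm}
\usepackage{enumitem}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
One string can pull a set of loose tubes into a prescribed graph, provided that it links up the tubes at every junction. The force required grows exponentially with the total angle through which the string turns, so Demaine, Kirkpatrick, and Lin asked for threadings that minimize turning instead of length. We give the first constant-factor approximation algorithms for this problem. For true turning angles, in any dimension, we achieve ratio $4+\varepsilon$, and we show that exact optimization is NP-hard in three dimensions. For arbitrary turn costs, even with forbidden turns, we achieve a universal constant ratio, while staying within a constant factor of any given length budget and tube capacities. This general problem contains the asymmetric traveling salesman problem. We reduce it to finding a thin spanning tree at each junction and then apply the recent strong thin tree theorem. Finally, we solve the problem exactly in graphs of maximum degree $3$, which settles an open question.
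\end{abstract}

\section{Introduction}

Straw mobiles, beadwork, and push puppets share one mechanism: a string runs through rigid tubes, and tightening it gathers the tubes into a shape. Demaine, Kirkpatrick, and Lin~\cite{DKL} turned this mechanism into a graph problem. The tubes are the edges of a connected graph $G=(V,E)$ of minimum degree at least $2$, and the junctions are its vertices. A closed walk makes a \defn{turn} $\{e,f\}$ at $v$ whenever it arrives at $v$ in one of these two tubes and leaves in the other. Its turns at $v$ form a multigraph on the tubes at $v$, the \defn{junction graph} $J(v)$. The walk is a \defn{threading} if it never makes a U-turn and every junction graph is connected. A shortest threading can be found in polynomial time~\cite{DKL}.

Whether a threaded structure actually deploys depends less on length than on friction. By the Capstan equation, the pulling force is proportional to $e^{\mu\Theta}$, where $\mu$ is the friction coefficient and $\Theta$ is the sum of the turning angles of the string. The paper~\cite{DKL} closes by proposing to minimize this cost. More generally, we give each turn $\tau$ a cost $\alpha_\tau\ge0$ and possibly forbid some turns. \textsc{Minimum-Turn Threading} asks for a threading of least total turn cost.

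The closest earlier work is a sequel by the same authors~\cite{DKL2}. It proves NP-hardness for abstract turn costs at maximum degree $4$, and it leaves maximum degree $3$ open. Its guarantee for general instances is $2r$, where $r$ is the ratio of the largest turn cost to the smallest. This ratio is unbounded even for angles, since the string may pass straight through a junction. Turn costs have also been studied for tours of points and regions~\cite{ACKMS,ABDFMS,FK}. Those problems have one global connectivity requirement. A threading has a separate one at every junction, and the string's travels elsewhere do not help to meet it.

\subparagraph*{Our Results.}
We determine the approximability of \textsc{Minimum-Turn Threading} up to a constant factor.
\begin{itemize}
\item In Section~\ref{sec:formulation}, we describe threadings by local constraints on how often each turn is used.
\item In Section~\ref{sec:bounds}, we show that $4m$ visits to each tube always suffice, where $m=|E|$. We then prove that the problem is at least as hard to approximate as the asymmetric traveling salesman problem (ATSP), and that it is NP-hard for true angles.
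\item In Section~\ref{sec:algorithm}, we prove our main result: a deterministic constant-factor approximation for arbitrary turn costs. The same threading is also within a constant factor of a given length budget and of given capacities on the tubes. As a special case, the result contains the constant-factor approximability of ATSP~\cite{STV}.
\item In Section~\ref{sec:special}, we give a $(4+\varepsilon)$-approximation for turning angles in any dimension, and an exact polynomial-time algorithm for maximum degree $3$.
\end{itemize}

Section~\ref{sec:algorithm} uses the strong thin tree theorem, from two recent preprints~\cite{Thin1,Thin2}, as a black box. We express our ratio in terms of the constant in that theorem and do not give a numerical value. The other sections do not depend on it.

\section{Problem Formulation}
\label{sec:formulation}

Let $G$ be simple, with $n$ vertices, $m$ edges, and maximum degree $\Delta$. Write $E(v)$ for the set of tubes at $v$. From now on, a turn is an allowed pair of distinct tubes in some $E(v)$, and threadings may use only such turns. For $S\subseteq E(v)$, let $\delta_v(S)$ be the set of turns at $v$ with exactly one tube in $S$. For a vector $y$ indexed by turns and a set $F$ of turns, write $y(F)=\sum_{\tau\in F}y_\tau$ and $\alpha(y)=\sum_\tau\alpha_\tau y_\tau$.

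When the objective is length, it is enough to record how often each tube is visited~\cite{DKL}. With turn costs we must record the turns as well.

\begin{definition}[Local Threading]
A \defn{local threading} consists of nonnegative integers $x_e$ for the tubes and $y_\tau$ for the turns such that
\begin{enumerate}[label=\normalfont\textbf{(C\arabic*)},leftmargin=1.2cm]
\item $x_e\ge1$ for all $e\in E$;
\item $y(\delta_v(\{e\}))=x_e$ for all $v\in V$ and $e\in E(v)$; and
\item $y(\delta_v(S))\ge1$ for all $v\in V$ and $\emptyset\ne S\subsetneq E(v)$.
\end{enumerate}
An integer solution of \textup{(C1)} and \textup{(C2)} alone is a \defn{loose threading}. A nonnegative real solution of all three is a \defn{fractional threading}.
\end{definition}

Constraint (C3) says that the multigraph $J(v)$ with $y_\tau$ copies of each turn $\tau$ at $v$ is connected. Counting the visits and turns of a threading therefore gives a local threading. The converse is essentially in \cite[Section~2.2]{DKL}; we include a short proof.

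\begin{theorem}\label{thm:local}
From a local threading $(x,y)$ we can construct, in time polynomial in $\sum_e x_e$, a threading that visits each tube $e$ exactly $x_e$ times and makes each turn $\tau$ exactly $y_\tau$ times.
\end{theorem}

\begin{proof}
Place $x_e$ strands in each tube $e$. By (C2), we can tie the strand ends at each junction in pairs, with $y_\tau$ pairs of type $\tau$. The result is a collection of closed walks without U-turns.

If two different walks have strands in the same tube, exchange the ties of these two strands at one end of the tube. This merges the two walks and changes no turn count. Repeat until every tube belongs to just one walk. By (C3), all tubes at a junction then belong to the same walk. Since $G$ is connected, only one walk remains.
\end{proof}

Without (C3), the problem is a matching problem.

\begin{lemma}\label{lem:loose}
Given integers $u_e$, we can find in polynomial time a minimum-cost loose threading with $x_e\le u_e$ for all $e$, or decide that none exists.
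\end{lemma}

\begin{proof}
Edmonds and Johnson~\cite{EJ} (see also \cite[Chapter~36]{Schrijver}) solve in polynomial time any integer program with equality constraints and bounds on the variables whose integer matrix has absolute column sums at most $2$. In the equations (C2), each variable $y_\tau$ and each variable $x_e$ occurs exactly twice, with coefficient $\pm1$.
\end{proof}

\section{Worst-Case Bounds and Hardness}
\label{sec:bounds}

\subsection{Visits to One Tube}

The sequel~\cite{DKL2} shows that $O(m^2)$ visits to each tube suffice for an optimal threading and that $\Omega(m)$ may be necessary. We close this gap.

\begin{lemma}\label{lem:visits}
For every threading $T$, there is a threading that makes no turn more often than $T$ does and visits each tube at most $4m-2n$ times.
\end{lemma}

\begin{proof}
A closed walk that traverses a tube twice in the same direction splits there into two closed walks, with the same turns overall. Split $T$ until this is no longer possible. Each resulting walk visits each tube at most twice.

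Choose a spanning tree in every junction graph of $T$. Together these trees have $\sum_v(|E(v)|-1)=2m-n$ turns. For each of these turns, keep one walk that makes it, and discard all other walks. The kept walks form a local threading with $x_e\le2(2m-n)$. Now apply Theorem~\ref{thm:local}.
\end{proof}

By (C2), the new threading also visits no tube more often than $T$. We may therefore always impose $x_e\le4m$.

\subsection{Arbitrary Turn Costs}

Although the cost of a turn does not depend on its direction, turn costs can simulate directed distances.

\begin{theorem}\label{thm:atsp}
A $\rho$-approximation for \textsc{Minimum-Turn Threading} yields a $\rho$-approximation for ATSP, even if it handles only instances without forbidden turns.
\end{theorem}

\begin{proof}
Let $d$ be an asymmetric metric on $N$ cities. Take a central vertex $c$ and, for each city $i$, a triangle through $c$, with tubes $e_i^-$ and $e_i^+$ at $c$. Give the turn $\{e_i^+,e_j^-\}$ cost $d(i,j)$, where $d(i,i)=0$. Forbid the other turns at $c$, and make all turns away from $c$ free.

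A walk that finishes a triangle in $e_i^+$ must start its next triangle in some $e_j^-$. Hence, possibly after reversal, a threading traverses every triangle from $e^-$ to $e^+$. It thus describes a closed walk through all cities of the same cost, which we shortcut to a tour.

Conversely, follow a tour and go around each triangle twice. This adds the free turns $\{e_i^+,e_i^-\}$, which together with the turns of the tour make $J(c)$ connected. So the two optima are equal. Finally, instead of forbidding a turn, we can charge $1+\rho N\max d$ for it.
\end{proof}

In particular, approximation within any factor below $75/74$ is NP-hard~\cite{KLS}.

\subsection{Turning Angles}

Suppose that $G$ is drawn in $\mathbb{R}^D$ with straight tubes and that all turns are allowed. At a junction, let $w_e$ be a vector pointing away from it along tube $e$. The \defn{turning angle} of $\{e,f\}$ is $\angle(-w_e,w_f)$. The next reduction realizes the ``arms'' of \cite{DKL2} geometrically.

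\begin{theorem}\label{thm:anglehard}
Finding a threading of minimum total turning angle is NP-hard in $\mathbb{R}^3$.
\end{theorem}

\begin{proof}
Hamiltonicity is NP-complete for grid graphs, the finite induced subgraphs of the square lattice~\cite{IPS}. Let $\Gamma$ be a connected grid graph with $N\ge4$ vertices in $[0,N]^2$, colored black and white as on a chessboard. Put $\eta=1/(10N^2)$ and $w(p)=(\eta p,1)\in\mathbb{R}^3$. Central projection onto the unit sphere maps segments to great-circle arcs. At distance $s$ from the vertical axis, it scales lengths in the plane of height $1$ by a factor between $1/(1+s^2)$ and $1$. Hence
\begin{equation}\label{eq:angle}
(1-2\eta^2N^2)\,\eta|p-q|\;\le\;\angle(w(p),w(q))\;\le\;\eta|p-q|.
\end{equation}

For each vertex $p$ of $\Gamma$, build an arm consisting of a stem and a small triangle at its far end. The stem runs from the origin to $w(p)$ if $p$ is white, and to $-w(p)$ if $p$ is black. Every excursion into this arm goes around the triangle at least once. Let $\theta_p$ be the cost of going around exactly once. Then $\theta_p\ge\pi$, because the excursion reverses the direction of travel. At the origin, a turn between arms $p$ and $q$ of opposite colors costs $\angle(w(p),w(q))$. A turn between arms of the same color costs more than $3$.

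If $\Gamma$ is Hamiltonian, following its cycle gives a threading of cost at most $\sum_p\theta_p+\eta N$. Consider any threading that is at least this cheap. It enters each arm only once, so its junction graph at the origin is a cycle through all stems. This cycle has no turn between equal colors. If it joined two nonadjacent vertices of $\Gamma$, which are at distance more than $2$, then by \eqref{eq:angle} it would cost at least $(1-2\eta^2N^2)\eta(N+1)>\eta N$. Thus an optimal threading exhibits a Hamiltonian cycle of $\Gamma$ whenever one exists.
\end{proof}

\section{Constant-Factor Algorithm via Thin Trees}
\label{sec:algorithm}

A spanning tree of a multigraph is \defn{$\gamma$-thin} if it contains at most a $\gamma$ fraction of the edges of every cut. We use the following result.

\begin{theorem}[Strong thin trees \cite{Thin1,Thin2}]\label{thm:thin}
There are a universal constant $\beta$ and a deterministic polynomial-time algorithm that, given $k\ge1$ and a loopless $k$-edge-connected multigraph, returns a $(\beta/k)$-thin spanning tree.
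\end{theorem}

We take $\beta\ge1$. Our main theorem is a reduction, so it also holds with any weaker guarantee in place of $\beta$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm with the following guarantee. Its input is a graph with arbitrary allowed turns and turn costs, tube lengths $\ell_e\ge0$, tube capacities $u_e$, and a length budget $\Lambda$; the capacities and the budget may be infinite. Suppose that some threading of turn cost $\OPT$ visits each tube $e$ at most $u_e$ times and has length at most $\Lambda$. Then the algorithm returns a threading that
\begin{itemize}
\item has turn cost at most $48\beta\cdot\OPT$,
\item visits each tube $e$ at most $34\beta\,u_e$ times, and
\item has length at most $34\beta\,\Lambda$.
\end{itemize}
\end{theorem}

The plan is to take an optimal fractional threading, commit to a spanning tree of turns at each junction, and complete these trees by a circulation. Completing one thin tree in this way is the method of Asadpour et al.~\cite{AGMOS} for ATSP.

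Here there is an extra obstacle. The circulation lives in a digraph that has two nodes for each tube at a junction, one for arriving and one for leaving. A tree that is thin in the junction graph need not be thin in this digraph. For example, suppose that almost all fractional turns at $v$ go between two classes of tubes. A thin tree may still use a turn within one class, and then it crosses a cut of the digraph that carries almost no flow. We avoid this by first restricting each junction to a bipartite set of turns.

\subsection{Choosing a Tree at Each Junction}

We begin with two lemmas on multigraphs. The first is the familiar local-search argument for large cuts.

\begin{lemma}\label{lem:bip}
In a $2k$-edge-connected multigraph $M$, we can find in polynomial time a $2$-coloring of the vertices whose bichromatic edges form a $k$-edge-connected spanning subgraph.
\end{lemma}

\begin{proof}
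Start with any coloring. If the bichromatic subgraph has a cut with fewer than $k$ edges, then more than $k$ edges of $M$ in this cut are monochromatic. Swap the two colors on one side of the cut. This changes the status of exactly the edges in the cut, so the number of bichromatic edges increases. There are thus at most $|E(M)|$ swaps, each found by a minimum-cut computation.
\end{proof}

The second lemma adds costs to Theorem~\ref{thm:thin}, by an argument of Oveis Gharan and Saberi~\cite{OS}.

\begin{lemma}\label{lem:cheap}
In a $k$-edge-connected multigraph $M$ with nonnegative edge costs, we can find in polynomial time a $(2\beta/k)$-thin spanning tree whose cost is at most $4\beta/k$ times the total cost of $M$.
\end{lemma}

\begin{proof}
We remove $(2\beta/k)$-thin spanning trees of $M$ one at a time. After $i\le k/(4\beta)$ removals, each cut retains at least a fraction $1-2\beta i/k\ge1/2$ of its edges. The remaining multigraph is then $\lceil k/2\rceil$-edge-connected, and Theorem~\ref{thm:thin} supplies the next tree. We obtain more than $k/(4\beta)$ edge-disjoint trees, and we return the cheapest.
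\end{proof}

Now fix a fractional threading $(x,y)$. Let $\alpha_v(y)$ be the part of $\alpha(y)$ contributed by the turns at $v$.

\begin{lemma}\label{lem:trees}
For each junction $v$, we can find in polynomial time a partition $E(v)=A_v\cup B_v$ and a spanning tree $T_v$ on $E(v)$ with the following properties, where $P_v$ is the set of turns between $A_v$ and $B_v$:
\begin{enumerate}
\item $T_v\subseteq P_v$;
\item $|T_v\cap\delta_v(S)|\le8\beta\,y(P_v\cap\delta_v(S))$ for all $S\subseteq E(v)$; and
\item the cost of $T_v$ is at most $16\beta\,\alpha_v(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\Delta^2$, so that there are at most $k$ turns at $v$. Form a multigraph on $E(v)$ with $\min\{4k,\lfloor4ky_\tau\rfloor\}$ copies of each turn $\tau$. Consider any cut. Either it contains a turn with $4k$ copies, or by (C3) it has at least $4k-k$ edges. So the multigraph is $2k$-edge-connected.

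Let $A_v$ and $B_v$ be the color classes from Lemma~\ref{lem:bip}, and apply Lemma~\ref{lem:cheap} to the bichromatic subgraph. That subgraph contains only turns of $P_v$, with at most $4ky_\tau$ copies of each. The bounds follow from $(2\beta/k)\cdot4k=8\beta$ and $(4\beta/k)\cdot4k=16\beta$.
\end{proof}

\subsection{Completing the Trees to a Threading}

Define the \defn{travel digraph} $H$ as follows. For each $v\in V$ and $e\in E(v)$, it has two nodes, $\IN(v,e)$ and $\OUT(v,e)$. They represent arriving at $v$ through $e$ and leaving $v$ through $e$.
\begin{itemize}
\item Each tube $e=uv$ gives two \defn{tube arcs} of cost $0$, namely $\OUT(u,e)\to\IN(v,e)$ and $\OUT(v,e)\to\IN(u,e)$.
\item Each turn $\tau=\{e,f\}$ at $v$ gives two \defn{turn arcs} of cost $\alpha_\tau$, namely $\IN(v,e)\to\OUT(v,f)$ and $\IN(v,f)\to\OUT(v,e)$.
\end{itemize}
Let $g$ assign $x_e$ to both arcs of each tube $e$, and $y_\tau$ to both arcs of each turn $\tau$. By (C2), $g$ is a circulation. Its cost is $2\alpha(y)$.

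For a turn $\{e,f\}\in P_v$ with $e\in A_v$ and $f\in B_v$, call $\IN(v,e)\to\OUT(v,f)$ its \defn{forward arc}. Let $b$ equal $1$ on the forward arcs of all turns in the trees $T_v$, and $0$ elsewhere. For a set $W$ of nodes, let $\partial^-W$ and $\partial^+W$ be the sets of arcs entering and leaving $W$.

\begin{claim}\label{clm:cut}
For every set $W$ of nodes, $b(\partial^-W)\le16\beta\,g(\partial^+W)$.
\end{claim}

\begin{proof}
At each junction $v$, define
\[
S_v=\{e\in A_v:\IN(v,e)\in W\}\;\cup\;\{f\in B_v:\OUT(v,f)\in W\}.
\]
A turn of $P_v$ lies in $\delta_v(S_v)$ exactly when its forward arc has one end in $W$. Distinct turns have distinct forward arcs, so Lemma~\ref{lem:trees} gives
\[
b(\partial^-W)\le\sum_v|T_v\cap\delta_v(S_v)|
\le8\beta\sum_v y(P_v\cap\delta_v(S_v))
\le8\beta\bigl(g(\partial^-W)+g(\partial^+W)\bigr).
\]
Since $g$ is a circulation, $g(\partial^-W)=g(\partial^+W)$.
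\end{proof}

\begin{claim}\label{clm:circ}
We can find in polynomial time an integer circulation $z\ge b$ in $H$ that has cost at most $48\beta\,\alpha(y)$ and value at most $\lceil16\beta x_e\rceil$ on each arc of each tube $e$.
\end{claim}

\begin{proof}
Hoffman's circulation theorem \cite[Theorem~11.2]{Schrijver} states that, for bounds $b\le b'$, a circulation between them exists if and only if $b(\partial^-W)\le b'(\partial^+W)$ for all $W$. By Claim~\ref{clm:cut}, this holds for $b'=b+16\beta g$. The resulting real circulation has value at most $16\beta x_e$ on each arc of tube $e$. By Lemma~\ref{lem:trees}, its cost is at most
\[
16\beta\,\alpha(y)+16\beta\cdot2\alpha(y)=48\beta\,\alpha(y).
\]
It is feasible for the minimum-cost circulation problem with lower bounds $b$, upper bounds $\lceil16\beta x_e\rceil$ on tube arcs, and no upper bounds on turn arcs. All of these bounds are integers, so we can compute an integer optimum.
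\end{proof}

\begin{claim}\label{clm:project}
Let $\hat x_e$ be the sum of $z$ over the two arcs of tube $e$, and let $\hat y_\tau$ be the sum of $z$ over the two arcs of turn $\tau$. Then $(\hat x,\hat y)$ is a local threading with $\alpha(\hat y)\le48\beta\,\alpha(y)$ and $\hat x_e\le34\beta x_e$ for all $e$.
\end{claim}

\begin{proof}
The quantity $\hat y(\delta_v(\{e\}))$ is the flow leaving $\IN(v,e)$ plus the flow entering $\OUT(v,e)$. By conservation, this is the flow on the two arcs of tube $e$, which proves (C2). Since $z\ge b$, every turn of $T_v$ is used, which proves (C3) and hence (C1). The cost $\alpha(\hat y)$ equals the cost of $z$. Finally, $\hat x_e\le32\beta x_e+2\le34\beta x_e$, because $x_e\ge1$.
\end{proof}

\begin{algorithm}
\caption{Approximating \textsc{Minimum-Turn Threading}}\label{alg:main}
\begin{enumerate}
\item Find a fractional threading $(x,y)$ minimizing $\alpha(y)$ subject to $x_e\le\min\{u_e,4m\}$ for all $e$ and $\sum_e\ell_ex_e\le\Lambda$.
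\item At each junction $v$, compute $A_v$, $B_v$, and $T_v$ (Lemma~\ref{lem:trees}).
\item Compute the integer circulation $z$ (Claim~\ref{clm:circ}).
\item Convert $(\hat x,\hat y)$ into a threading (Theorem~\ref{thm:local}).
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. By Lemma~\ref{lem:visits}, the linear program in Step~1 is feasible and has value at most $\OPT$. All three guarantees now follow from Claim~\ref{clm:project}.
\end{proof}

\subparagraph*{Running-Time Analysis.}
Constraints (C3) can be separated by one minimum-cut computation per junction, so Step~1 takes polynomial time by the ellipsoid method. Each multigraph in Step~2 has at most $4\Delta^4$ edges and requires $O(\Delta^2)$ calls to Theorem~\ref{thm:thin}. Step~3 is one minimum-cost circulation. Step~4 is polynomial because $\sum_e\hat x_e=O(\beta m^2)$.

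\subparagraph*{Exceeding the Capacities Is Necessary.}
Consider the Hamiltonian-cycle reduction of \cite{DKL2}, which attaches one arm for each vertex of a given graph to a central junction. Make the turns inside the arms free. At the center, charge $0$ for turns between adjacent vertices and $1$ for all others. Give every tube capacity $2$. Each stem is a bridge, so it is visited an even number of times. A threading with fewer than $4$ visits per tube therefore has a cycle as its central junction graph, and cost $0$ is attainable exactly when the given graph is Hamiltonian. Unless $\mathrm{P}=\mathrm{NP}$, no finite cost ratio is possible while exceeding capacities by a factor less than $2$.

\section{Special Cases}
\label{sec:special}

In the two settings below, Lemma~\ref{lem:loose} replaces both the linear program and the thin trees.

\subsection{Turning Angles}

Assume that all turns are allowed, and write $\alpha(e,f)$ for the cost of $\{e,f\}$. The costs satisfy the \defn{four-tube inequality} if, for any four distinct tubes at one junction,
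\begin{equation}\label{eq:four}
\alpha(e',f')\le\alpha(e',e)+\alpha(e,f)+\alpha(f,f').
\end{equation}
Turning angles have this property. Indeed, the triangle inequality on the sphere gives
\[
\angle(-w_{e'},w_{f'})\le\angle(-w_{e'},w_e)+\angle(w_e,-w_f)+\angle(-w_f,w_{f'}).
\]
The costs $(\ell_e+\ell_f)/2$, which measure length, also have it. So does any nonnegative combination of angle and length.

Our algorithm joins the components of each junction graph by exchanging pairs of turns. Exchanges guided by a spanning tree go back to Gilmore and Gomory~\cite{GG}, and they have been used for connected factors in metric graphs~\cite{CHMNRW}. They suit threading because they preserve the number of strands in every tube. The junctions can therefore be repaired independently.

\begin{theorem}\label{thm:four}
Under the four-tube inequality, \textsc{Minimum-Turn Threading} has a polynomial-time $4$-approximation.
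\end{theorem}

\begin{proof}
Compute a minimum-cost loose threading with $x_e\le4m$. By Lemma~\ref{lem:visits}, it costs at most $\OPT$. Double it. Now every junction graph has positive even degrees, and hence has no bridge.

At each junction $v$, let $F_v$ be a minimum spanning tree of the complete graph on $E(v)$ under the turn costs. The junction graphs of an optimal threading are connected, so the trees $F_v$ together cost at most $\OPT$.

Suppose that an edge $\{e,f\}$ of $F_v$ joins two different components of the current junction graph. Choose turns $\{e,e'\}$ and $\{f,f'\}$ in that graph, and replace one copy of each by $\{e,f\}$ and $\{e',f'\}$. The four tubes are distinct, so this creates no U-turn. All degrees are unchanged, so (C1) and (C2) still hold and there is still no bridge. Neither removed turn was a bridge, so the two components merge into one. By \eqref{eq:four}, the cost increases by
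\[
\alpha(e,f)+\alpha(e',f')-\alpha(e,e')-\alpha(f,f')\le2\alpha(e,f).
\]

Repeat this exchange as long as possible. Components only merge, so each edge of $F_v$ is used at most once, and at the end $J(v)$ is connected. We obtain a local threading of cost at most $2\,\OPT+2\,\OPT$, to which Theorem~\ref{thm:local} applies.
\end{proof}

\begin{corollary}
For every $\varepsilon>0$ and every straight-line drawing in $\mathbb{R}^D$ with rational coordinates, we can find in polynomial time a threading whose total turning angle is at most $4+\varepsilon$ times the minimum.
\end{corollary}

\begin{proof}
It remains only to handle irrational angles. Put $\eta=\varepsilon/(16m^2)$, and replace each angle $\alpha$ by a rational number in $[\alpha+\eta,\alpha+2\eta]$. This preserves \eqref{eq:four}, since the left side gains at most $2\eta$ and the right side gains at least $3\eta$.

By Lemma~\ref{lem:visits}, some optimal threading makes at most $4m^2$ turns, so the optimum grows by at most $\varepsilon/2$. Every closed polygon turns through at least $2\pi$, so this growth is at most $\varepsilon\,\OPT/4$. Now apply Theorem~\ref{thm:four}.
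\end{proof}

\subsection{Maximum Degree Three}

The following theorem answers the question left open in \cite{DKL2}. Together with the hardness result there for degree $4$, it locates the exact degree at which the problem becomes hard.

\begin{theorem}
In graphs of maximum degree $3$, \textsc{Minimum-Turn Threading} is solvable exactly in polynomial time, for arbitrary turn costs, forbidden turns, and tube capacities.
\end{theorem}

\begin{proof}
In a loose threading, a junction graph has no loops and no isolated vertices. Each of its components therefore contains at least two tubes. With at most three tubes at the junction, there can be only one component. So every loose threading is a local threading. Apply Lemma~\ref{lem:loose} with capacities $\min\{u_e,4m\}$, as Lemma~\ref{lem:visits} permits, and then Theorem~\ref{thm:local}.
\end{proof}

\section{Future Work}

We have not determined the best constants. For arbitrary turn costs, a converse to Theorem~\ref{thm:atsp} would be especially useful: can threading be reduced to ATSP with only a constant loss? Such a reduction would replace $\beta$ by the explicit ratios known for ATSP~\cite{STV,TV}.

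For turning angles, the pulling force is exponential in the objective, so every improvement on the factor $4$ matters in practice. We do not know whether an approximation scheme exists, or whether exact optimization remains hard in the plane or at bounded degree.

\end{document}
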